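\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Trees in dense subsets of $\bZ^d$]{Three squares and locally isometric embeddings of trees into dense subsets of $\bZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bulinski proved that a positive density subset of $\bZ^d$, $d\geq 5$, contains a locally isometric copy of every tree of a given size whose squared edge lengths are large multiples of a suitable integer. This extends Magyar's theorem on distance sets. Earlier proofs of both results rely on an exponential sum estimate for lattice spheres that comes from the circle method. We give a short proof that does not. Using Legendre's three-square theorem, we fill part of each large sphere in $\bZ^5$ with lattice circles, and the resulting exponential sum reduces to geometric series after one application of Cauchy--Schwarz. The passage from there to trees needs no density increment, no ergodicity and no pointwise ergodic theorem.
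\end{abstract}

\maketitle

\section{Introduction}

\subsection{Combinatorial results}

Our starting point is a theorem of Magyar about the distances determined by a dense set of lattice points. Write $\|\cdot\|$ for the Euclidean norm and
$$d^*(B)=\lim_{L\to\infty}\max_{x\in\bZ^d}\frac{|B\cap(x+[0,L)^d)|}{L^d}$$
for the upper Banach density of $B\subset\bZ^d$.

\begin{thm}[Magyar \cite{Magyar}]\label{thm: magyar}
Given $\epsilon>0$ and $d\geq5$, there is a positive integer $q$ such that, whenever $B\subset\bZ^d$ has $d^*(B)>\epsilon$, every sufficiently large multiple of $q$ equals $\|b-b'\|^2$ for some $b,b'\in B$.
\end{thm}

Bulinski \cite{Bulinski} replaced the pair $b,b'$ by a chain with prescribed gaps, in analogy with a Euclidean result of Bennett, Iosevich and Taylor \cite{BIT}, and more generally by any finite tree.

\begin{mydef}[Labelled trees and their embeddings]
A \textit{labelled tree} is a finite tree $(V,E)$ together with a function $\phi:E\to\bZ_{>0}$. A \textit{locally isometric embedding} of it is an injection $\iota:V\to\bZ^d$ satisfying $\|\iota(v)-\iota(v')\|^2=\phi(\{v,v'\})$ for every edge $\{v,v'\}$.
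\end{mydef}

The purpose of this note is to give a simpler proof of the main theorem of \cite{Bulinski}. Its case $m=2$ contains Theorem~\ref{thm: magyar}.

\begin{thm}[{Bulinski \cite[Theorem 1.4]{Bulinski}}]\label{thm: main}
For every $\epsilon>0$ and every positive integer $m$ there is a positive integer $Q=Q(\epsilon,m)$ with the following property. If $d\geq5$ and $B\subset\bZ^d$ has $d^*(B)>\epsilon$, then there are a positive divisor $q$ of $Q$ and an integer $N_0=N_0(B,m)$ such that:
\begin{enumerate}
\item[(i)] every labelled tree with $m$ vertices and all labels greater than $N_0$ has a locally isometric embedding $\iota$ with $q\cdot\iota(V)\subset B-b$ for some $b\in B$;
\item[(ii)] every labelled tree with $m$ vertices and all labels in $Q^2\bZ_{>N_0}$ has a locally isometric embedding with image in $B$.
\end{enumerate}
\end{thm}

In \cite{Bulinski} the single symbol $q(\epsilon,m,d)$ stands for both $q$ and $Q$. The proof there also chooses the dilation in (i) from a bounded range after $B$ is given. This cannot be avoided: with $q$ independent of $B$, assertion (i) would be false (see Appendix~\ref{app}).

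The closest earlier proofs are Bulinski's and a finitary one by Lyall and Magyar \cite{LM}. Both pass by an increment argument to a set that is well distributed in residue classes. Both then quote Magyar's estimate \cite[Proposition 1]{Magyar} for the Fourier transform of the uniform measure on a lattice sphere, which rests on the circle method analysis of Magyar, Stein and Wainger \cite{MSW}. The recent work \cite{GP} relies on the same estimate.

Our main observation is that the uniform measure can be traded for one whose Fourier transform is easy to bound. Take lattice points $w_1,\dots,w_K$ on a circle about the origin in $\bR^2$. For $k$ in a long arithmetic progression, the three-square theorem gives a vector $y_k\in\bZ^3$ that puts all the points $(kw_j,y_k)$ on a prescribed sphere in $\bZ^5$. We know nothing about the position of $y_k$. But it does not depend on $j$, so Cauchy--Schwarz removes it and leaves a geometric series in $k$. One plane detects only two coordinates of a frequency, so we repeat the construction in $K$ planes in general position.

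This is done in Section~\ref{sec: tool}, and Sections~\ref{sec: mean} and~\ref{sec: trees} deduce the theorem. Besides the three-square theorem we use only textbook facts, such as the spectral theorem for unitary actions of $\bZ^5$. We do not recover the stronger results stated in \cite{LM}, which concern pinned trees, counts over the whole sphere, and dilations independent of $m$.

\subsection{Ergodic results}

Let $T:\bZ^d\curvearrowright(X,\mu)$ be a measure preserving action on a probability space, not necessarily ergodic. We write $T^af=f\circ T^a$. The following basic form of Furstenberg's principle is all that we need.

\begin{prop}[Correspondence principle \cite{Furstenberg}]\label{prop: corr}
For each $B\subset\bZ^d$ there are a measure preserving action $T:\bZ^d\curvearrowright(X,\mu)$ and a set $A\subset X$ with $\mu(A)=d^*(B)$ such that $B$ contains a translate of every finite $F\subset\bZ^d$ for which $\mu\big(\bigcap_{a\in F}T^{-a}A\big)>0$.
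\end{prop}

\begin{proof}
Let $T$ be the shift $(T^ax)(n)=x(n+a)$ on $X=\{0,1\}^{\bZ^d}$, and let $A=\{x:x(0)=1\}$. Average the point masses at $T^b1_B$ over $b$ in growing cubes on which the density of $B$ tends to $d^*(B)$, and let $\mu$ be a weak$^*$ limit point. Then $\mu$ is invariant and $\mu(A)=d^*(B)$. If the clopen set $\bigcap_{a\in F}T^{-a}A$ has positive measure, it contains some $T^b1_B$, which means that $b+F\subset B$.
\end{proof}

\begin{thm}[Recurrence along trees]\label{thm: recurrence}
For every $\epsilon>0$ and every positive integer $m$ there is a positive integer $Q=Q(\epsilon,m)$ with the following property. If $T:\bZ^5\curvearrowright(X,\mu)$ is measure preserving and $\mu(A)>\epsilon$, then there are $q\mid Q$ and $N_0$, depending only on the action, $A$ and $m$, such that every labelled tree with $m$ vertices and all labels greater than $N_0$ has a locally isometric embedding $\iota:V\to\bZ^5$ with $0\in\iota(V)$ and
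$$\mu\Big(\bigcap_{v\in V}T^{-q\iota(v)}A\Big)>0.$$
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm: main} from Theorem~\ref{thm: recurrence}]
Restrict the action given by Proposition~\ref{prop: corr} to $\bZ^5\times\{0\}\subset\bZ^d$. Theorem~\ref{thm: recurrence} yields $b+q\cdot\iota(V)\subset B$ for some $b$, and $b\in B$ because $0\in\iota(V)$. This is (i). For (ii), apply (i) to the labels $\phi/q^2$, which are integers greater than $N_0$, and take the embedding $b+q\iota$.
\end{proof}

Several of the devices below are borrowed. Proving recurrence through spectral measures goes back to Furstenberg \cite{Furstenberg} and to Kamae and Mend\`es France \cite{KMF}. Our use of Cauchy--Schwarz is van der Corput's, and pigeonholing among disjoint sets of frequencies is familiar from Bourgain \cite{Bourgain}. Lattice circles with many points appear in Erd\H{o}s's work on unit distances \cite{Erdos}, and rotations with denominator $5$ appear in Linnik's method for lattice spheres (see \cite{EMV}). Removing the leaves of a tree one at a time is the counting argument of \cite{Bulinski,LM}. To our knowledge, the construction in Section~\ref{sec: tool} is new.

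\section{Main tool from elementary number theory}\label{sec: tool}

Let $S_N=\{a\in\bZ^5:\|a\|^2=N\}$ and $e(t)=\exp(2\pi it)$. For a measure $\sigma$ on $S_N$ and $\theta\in\bT^5=\bR^5/\bZ^5$, put $\widehat\sigma(\theta)=\sum_a\sigma(a)e(a\cdot\theta)$. The symbol $\bE$ denotes an average or an expectation.

\begin{thm}[Exponential sums on weighted spheres]\label{thm: tool}
For every positive integer $K$ there are a positive integer $r=r_K$ and probability measures $\sigma_N$ on $S_N$, defined for all sufficiently large $N$, such that $\sigma_N(a)\leq1/K$ for all $a$, and
$$\limsup_{N\to\infty}|\widehat\sigma_N(\theta)|^2\leq\frac5K\qquad\text{for every }\theta\in\bT^5\text{ with }r\theta\neq0.$$
\end{thm}

We will use Legendre's theorem in the following form: \textit{every positive integer congruent to $1$ or $2$ modulo $4$ is a sum of three integer squares} \cite[Appendix to Chapter IV]{Serre}. We also use that the only roots of unity in $\bQ(i)$ are $\pm1$ and $\pm i$.

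Identify $\bR^5$ with $\bC\times\bR^3$ and $\bZ^5$ with $\bZ[i]\times\bZ^3$. Let
$$U=\{1,\ 1+i,\ 2+i,\ 3+i\},$$
so that $|u|^2$ takes the values $1,2,5,10$ as $u$ runs through $U$. We first construct the planes.

\begin{lemma}[Planes in general position]\label{lemma: planes}
For each $u\in U$ there are orthogonal matrices $R_1,\dots,R_K$ with entries in $\bZ[1/5]$, all fixing $(u,0)$, such that any four of the planes $\Pi_l=R_l(\bC\times\{0\})$ span $\bR^5$.
\end{lemma}

\begin{proof}
Put $c=|u|^2$ and $\Sigma=\{p\in\bR^3:\|p\|^2=4c\}$. The set $\Sigma\cap\bZ[1/5]^3$ contains $(2\operatorname{Re}u,2\operatorname{Im}u,0)$, and it is preserved by the rotation through $\arccos(3/5)$ about each coordinate axis. These rotations have infinite order, since $(3+4i)/5$ is not a root of unity. The closure of the set is therefore preserved by all rotations about the coordinate axes, so it is all of $\Sigma$. Hence we can choose distinct $p_1,\dots,p_K\in\Sigma\cap\bZ[1/5]^3$, one at a time, so that no four are coplanar.

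The vector $n_l=(iu,p_l)$ is orthogonal to $(u,0)$ and has $\|n_l\|^2=5c$. As $c\mid10$, the reflection
$$R_lx=x-\frac{2\,x\cdot n_l}{5c}\,n_l$$
has entries in $\bZ[1/5]$. It fixes $(u,0)$ and sends $(iu,0)$ to $\frac15(3iu,-2p_l)$. Any four of the latter vectors are linearly independent, because the corresponding $p_l$ are affinely independent. They are also orthogonal to $(u,0)$, so together with $(u,0)$ they span $\bR^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: tool}]
If $5\nmid n$, then one of $n$ and $2^{-1}n$ is a square modulo $5$, and hence modulo every power of $5$. So for each $N\geq 1$ there is $u\in U$ such that $N$ is $|u|^2$ times a square modulo every power of $5$. This divides the positive integers into four classes. It is enough to treat one class, since we may multiply the four resulting values of $r$.

Fix $u$ accordingly, take $R_1,\dots,R_K$ from Lemma~\ref{lemma: planes}, and let $D$ be a power of $5$ such that every $DR_l$ is an integer matrix. Since $R_l$ fixes $(u,0)$, we have
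\begin{equation}\label{eq: integral}
R_l\big(\bZ(u,0)+D\bZ^5\big)\subset\bZ^5.
\end{equation}

\textit{The circles.} Choose $w\in\bZ[i]$ with $w\equiv u\pmod{D^2}$ and $w\equiv1+i\pmod2$. Set
$$\alpha=1+2D^2i,\qquad w_j=w\,\alpha^j\,\overline\alpha^{\,K-j}\quad(1\leq j\leq K).$$
The $w_j$ are distinct, since $\alpha/\overline\alpha$ is not a root of unity. They have a common norm $M=|w_j|^2$, and they are all congruent to $w$ modulo $2D^2$. Thus
$$M\equiv|u|^2\pmod{D^2},\qquad M\equiv2\pmod4.$$
By \eqref{eq: integral}, the points $z_{l,j}=R_l(w_j,0)$ lie in $\bZ^5$. For each $l$ they are $K$ distinct points of a circle in $\Pi_l$. None of these objects depends on $N$.

\textit{The measures.} Let $N$ belong to the class of $u$. We can choose $k$ modulo $D^2$ so that $N-Mk^2\equiv0\pmod{D^2}$. We can also choose the parity of $k$ so that $N-Mk^2\equiv1$ or $2\pmod4$: take $k$ even if $N\equiv1,2\pmod 4$, and odd otherwise. Let $I_N$ be the set of integers $1\leq k\leq\sqrt{N/M}$ in the resulting residue class modulo $2D^2$. It is an arithmetic progression with difference $2D^2$, and $|I_N|\to\infty$ as $N\to\infty$.

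For $k\in I_N$, the integer $(N-Mk^2)/D^2$ is positive and congruent to $1$ or $2$ modulo $4$. By Legendre's theorem it equals $\|y_k\|^2$ for some $y_k\in\bZ^3$. Hence, by \eqref{eq: integral},
\begin{equation}\label{eq: points}
R_l(kw_j,Dy_k)=kz_{l,j}+R_l(0,Dy_k)\in S_N.
\end{equation}
Let $\sigma_N$ be the distribution of this point when $l,j\in\{1,\dots,K\}$ and $k\in I_N$ are independent and uniform. For fixed $l$ and $k$, the $K$ values of $j$ give distinct points, so $\sigma_N(a)\leq1/K$ for all $a$.

\textit{The estimate.} The last summand in \eqref{eq: points} does not involve $j$. So Cauchy--Schwarz gives
$$|\widehat\sigma_N(\theta)|^2\leq\bE_{l,k}\big|\bE_j\,e(kz_{l,j}\cdot\theta)\big|^2=\bE_{l,j,j'}\ \bE_{k\in I_N}\,e\big(k(z_{l,j}-z_{l,j'})\cdot\theta\big).$$
Call a triple $(l,j,j')$ \textit{resonant} if $2D^2(z_{l,j}-z_{l,j'})\cdot\theta=0$ in $\bT$. For any other triple, the average over $k$ is a normalised geometric series with a fixed ratio different from $1$, and it tends to $0$. Thus $\limsup|\widehat\sigma_N(\theta)|^2$ is at most the proportion of resonant triples.

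Let $r$ be $2D^2$ times the product of the absolute values of all nonzero $5\times5$ determinants whose rows are differences $z_{l,j}-z_{l,j'}$. If five resonant triples have linearly independent differences, then $r\theta=0$ by Cramer's rule. So if $r\theta\neq0$, the differences of all resonant triples lie in one linear hyperplane $H\subset\bR^5$. At most three of the planes $\Pi_l$ lie in $H$. For any other $l$ and any $j$, the line $z_{l,j}+(H\cap\Pi_l)$ meets the circle in at most two points, so at most two values of $j'$ are resonant. The proportion of resonant triples is therefore at most $3/K+2/K$.
\end{proof}

\section{A mean ergodic theorem for weighted spheres}\label{sec: mean}

Given a measure preserving action $T:\bZ^5\curvearrowright(X,\mu)$, let $P_q$ be the orthogonal projection of $L^2(X,\mu)$ onto the functions fixed by $T^{qa}$ for all $a\in\bZ^5$. This is the conditional expectation with respect to the sets invariant under these maps.

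\begin{thm}[Mean ergodic theorem]\label{thm: mean}
Let $K$, $r$ and $\sigma_N$ be as in Theorem~\ref{thm: tool}, and let $\|f\|_2\leq1$. Then for some $q\in\{1,r,\dots,r^{K-1}\}$ we have
$$\limsup_{N\to\infty}\Big\|\sum_a\sigma_N(a)T^{qa}f-P_qf\Big\|_2^2\leq\frac6K.$$
\end{thm}

\begin{proof}
The spectral theorem identifies the closed span of the functions $T^af$ with $L^2(\bT^5,\nu)$, for a measure $\nu$ of total mass $\|f\|_2^2\leq1$. Here $T^af$ corresponds to $e(a\cdot\theta)$, and $P_qf$ to the indicator function of $\{\theta:q\theta=0\}$. The $K$ sets
$$\Omega_q=\{\theta:q\theta\neq0,\ rq\theta=0\},\qquad q=1,r,\dots,r^{K-1},$$
are disjoint, so one of them has $\nu(\Omega_q)\leq1/K$. For this $q$,
$$\Big\|\sum_a\sigma_N(a)T^{qa}f-P_qf\Big\|_2^2=\int_{q\theta\neq0}|\widehat\sigma_N(q\theta)|^2\,d\nu\leq\frac1K+\int_{rq\theta\neq0}|\widehat\sigma_N(q\theta)|^2\,d\nu.$$
The last integrand is bounded by $1$. By Fatou's lemma and Theorem~\ref{thm: tool}, the limit superior of the last integral is at most $5/K$.
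\end{proof}

\section{Random embeddings of trees}\label{sec: trees}

\begin{proof}[Proof of Theorem~\ref{thm: recurrence}]
Put $\delta=\mu(A)$, $f=1_A$ and $K=\lceil16m^2\delta^{-2m}\rceil$. Let $q$ be given by Theorem~\ref{thm: mean}. Since $\delta>\epsilon$, it divides
$$Q=\prod_{1\leq n\leq\lceil16m^2\epsilon^{-2m}\rceil}r_n^{\,n},$$
which depends only on $\epsilon$ and $m$. Write $g=P_qf$ and $f_N=\sum_a\sigma_N(a)T^{qa}f$. Then $0\leq g\leq1$, and we can choose $N_0$ so that, for all $N>N_0$, the measure $\sigma_N$ is defined and
\begin{equation}\label{eq: close}
\|f_N-g\|_2\leq3/\sqrt K.
\end{equation}

Take a labelled tree with $m$ vertices and all labels greater than $N_0$. List its vertices as $v_1,\dots,v_m$ so that each $v_s$ with $s\geq2$ has exactly one earlier neighbour $v_s'$, and let $N_s$ be the label of the edge joining them. Define a random map $\iota:V\to\bZ^5$ by
$$\iota(v_1)=0,\qquad\iota(v_s)=\iota(v_s')+a_s,$$
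where $a_2,\dots,a_m$ are independent and $a_s$ has distribution $\sigma_{N_s}$. Every edge then has the required length. For $1\leq s\leq m$ put
$$J_s=\bE\int g^{m-s}\prod_{t\leq s}T^{q\iota(v_t)}f\,d\mu.$$
Because $g$ is a conditional expectation of $f$, Jensen's inequality gives
$$J_1=\int g^{m-1}f\,d\mu=\int g^m\,d\mu\geq\delta^m.$$
For $s\geq2$, averaging over $a_s$ and using $g=T^{q\iota(v_s')}g$, we get
$$J_s-J_{s-1}=\bE\int g^{m-s}\Big(\prod_{t<s}T^{q\iota(v_t)}f\Big)\,T^{q\iota(v_s')}(f_{N_s}-g)\,d\mu.$$
All factors but the last take values in $[0,1]$, so $|J_s-J_{s-1}|\leq3/\sqrt K$ by \eqref{eq: close}. Consequently
\begin{equation}\label{eq: count}
\bE\,\mu\Big(\bigcap_{v\in V}T^{-q\iota(v)}A\Big)=J_m\geq\delta^m-\frac{3m}{\sqrt K}\geq\frac{\delta^m}4.
\end{equation}

Given $a_2,\dots,a_{s-1}$, the point $\iota(v_s)$ coincides with an earlier one with probability at most $(s-1)/K$, as no atom of $\sigma_{N_s}$ exceeds $1/K$. So the maps $\iota$ that are not injective contribute at most $m^2/K\leq\delta^m/16$ to the expectation in \eqref{eq: count}. Some injective $\iota$ therefore makes a positive contribution, and this is the required embedding.
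\end{proof}

\appendix
\section{Dependence of the dilation on the set}\label{app}

We record why, for $\epsilon<1/2$ and $m\geq2$, no single $q$ can serve in Theorem~\ref{thm: main}(i) for all $B$. The example is the periodic obstruction of Giannitsi and Palsson \cite[Section 3]{GP}. Given $q$, let
$$B=\big\{x\in\bZ^d:\lfloor x_1/q\rfloor+\dots+\lfloor x_d/q\rfloor\text{ is even}\big\},$$
a set of density $1/2$. If $x$ and $x+qa$ both lie in $B$, with $a\in\bZ^d$, then $a_1+\dots+a_d$ is even, and hence so is $\|a\|^2$. Thus, for this $q$, the conclusion of (i) fails for every tree with an odd label.

\end{document}
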